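\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak Rational Ergodicity]{A Short Proof That Weak Rational Ergodicity
Does Not Imply Rational Ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each $\beta>1$, Adams and Silva exhibited an uncountable family of rank-one
infinite measure preserving transformations for which weak rational ergodicity
holds and $\beta$-rational ergodicity fails. We give a short proof of their
theorem for the whole family. The first property follows from one counting
estimate, and the second from the ratio ergodic theorem and the Borel--Cantelli
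lemma. The same proof gives rank-one examples that serve for all $\beta>1$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an invertible, conservative, ergodic transformation preserving an
infinite, $\sigma$-finite measure $\mu$. Orbits visit a set of finite measure
with frequency zero, so ergodic sums need a normalization smaller than time.
Rational ergodicity and weak rational ergodicity, both due to Aaronson
\cite{Aa77}, are conditions that provide one. Aaronson showed that the first
implies the second. Adams and Silva \cite{AS} disproved the converse, and showed
that it remains false when the second moment in the definition of rational
ergodicity is replaced by a moment of any order $\beta>1$. Later, Aaronson and
Weiss \cite{AW} realized every positive random variable as a distributional limit
of normalized ergodic sums, with control of the tails. Their construction, which
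is considerably more elaborate, is another source of examples with prescribed
moment behavior. Our purpose is to give a short proof of the Adams--Silva theorem
for the original transformations.

Write $S_t1_E=\sum_{i=0}^{t-1}1_E\circ T^i$. For $\beta>1$, we call $T$
{\bf $\beta$-rationally ergodic} if some set $E$ with $0<\mu(E)<\infty$ satisfies
\[
\liminf_{t\to\infty}
\frac{\bigl(\int_E S_t1_E\,d\mu\bigr)^{\beta}}{\int_E (S_t1_E)^{\beta}\,d\mu}>0 .
\]
The case $\beta=2$ is {\bf rational ergodicity}. We call $T$
{\bf weakly rationally ergodic} if, for some set $F$ with $0<\mu(F)<\infty$ and
all measurable $A,B\subset F$,
\begin{equation}\label{wre}
\lim_{t\to\infty}\frac1{a_t}\sum_{i=0}^{t-1}\mu(A\cap T^iB)=\mu(A)\mu(B),
\quad\text{where }
a_t=\sum_{i=0}^{t-1}\frac{\mu(F\cap T^iF)}{\mu(F)^2}.
\end{equation}

Two changes account for the simplification. First, \cite{AS} obtains \eqref{wre}
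by finding asymptotic formulas for $a_t$ in several ranges of $t$. We need only a
crude lower bound on $a_t$, and one count of visits over the symmetric window
$|i|<t$ handles every $t$. Second, to rule out an arbitrary set $E$, \cite{AS}
approximates it by levels, applies a mixing lemma, and estimates the moment level
by level. We show that a moment bound on $E$ would force a pointwise bound on
ergodic sums. Such a bound passes from $E$ to the initial interval, where the
relevant sums can be read off from the construction.

Besides standard facts about cutting and stacking, the only ergodic theory we
quote is Hopf's ratio ergodic theorem \cite[\S2.2]{Aa97}: if $T$ is conservative,
ergodic and measure preserving, and $E,F$ have positive finite measure, then
$S_t1_E/S_t1_F\to\mu(E)/\mu(F)$ almost everywhere.

\section{Construction of the Examples}

The construction is that of \cite{AS}, with the two cuts made at each stage merged
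into one. Fix positive integers $k_n$, $L_n$, $m_n$ for $n\ge0$, with
$k_n\to\infty$.

\subsection{Initialization}
The column $C_0$ has the single level $F=[0,1)$, so its height is $h_0=1$. From
now on $F$ denotes this interval, $\mu$ is Lebesgue measure, and $a_t$ is as in
\eqref{wre}.

\subsection{General Step}
Given the column $C_n$, of height $h_n$, put $H_n=L_nh_n$. Divide $C_n$ into
$k_nm_n$ subcolumns of equal width, called \emph{copies}. Of these, $(k_n-1)m_n$
are \emph{spaced}: each receives $H_n-h_n$ spacers on top. The other $m_n$ are
\emph{packed} and receive none. Stack all the copies, with the spaced ones at the
bottom, and then double the height by adding spacers on top. The result is
$C_{n+1}$, and
\begin{equation}\label{height}
h_{n+1}=2\bigl((k_n-1)m_nH_n+m_nh_n\bigr)\le 2k_nm_nH_n .
\end{equation}

Moving each level to the next defines a rank-one transformation $T$ of
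$X=\bigcup_nC_n$. Like every rank-one transformation, $T$ is invertible modulo
null sets, measure preserving, conservative and ergodic. The measure is infinite
because $\mu(C_{n+1})\ge2\mu(C_n)$. The set $F$ is a union of
\[
N_n=\prod_{j<n}k_jm_j
\]
levels of $C_n$, each an interval of length $1/N_n$. The packed copies occupy the
fraction $1/k_n$ of every level of $C_n$.

\subsection{The $\alpha$-family}
For $0<\alpha<1$, the family $V_\alpha$ of \cite{AS} consists of the
transformations with
\[
k_n=n+1,\qquad L_n=\lfloor n^\alpha\rfloor+1,\qquad
\lfloor n^\alpha\rfloor/m_n\to0 .
\]
(The spacer parameter used there is
$\ell_n=H_n-h_n=\lfloor n^\alpha\rfloor h_n$.)

\section{Main Results}

In the next two theorems, $T$ is any transformation constructed as in Section~2.
They are proved in Sections~4 and~5, which are independent of each other.

\begin{theorem}\label{thmW}
If $L_n/k_n\to0$, then $T$ is weakly rationally ergodic.
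\end{theorem}

\begin{theorem}\label{thmN}
Let $\beta>1$. Assume that $m_n\ge2L_n$ for all large $n$, that
$\sum_n1/k_n=\infty$, and that $\sum_nL_n^{-\beta}<\infty$. Then every set $E$
with $0<\mu(E)<\infty$ satisfies
\begin{equation}\label{fail}
\liminf_{n\to\infty}
\frac{\bigl(\int_E S_{H_n}1_E\,d\mu\bigr)^{\beta}}
{\int_E (S_{H_n}1_E)^{\beta}\,d\mu}=0 .
\end{equation}
In particular, $\beta$-rational ergodicity fails for $T$.
\end{theorem}

The first corollary consists of the two main theorems of \cite{AS}.

\begin{corollary}[Adams--Silva]\label{corAS}
Let $0<\alpha<1$ and $T\in V_\alpha$. Then $T$ is weakly rationally ergodic. If
$\alpha\beta>1$, then \eqref{fail} holds for every set of positive finite measure,
and so $T$ is not $\beta$-rationally ergodic.
\end{corollary}

\begin{proof}
We have $k_n=n+1$, $n^\alpha<L_n\le n^\alpha+1$ and $L_n/m_n\to0$, so the
hypotheses of the theorems hold.
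\end{proof}

Thus any $\alpha\in(1/\beta,1)$ gives uncountably many examples for a given
$\beta>1$, and $\alpha>1/2$ separates weak rational ergodicity from rational
ergodicity. Another choice of $L_n$ removes the dependence on $\beta$.

\begin{corollary}\label{corAll}
There are weakly rationally ergodic rank-one transformations, preserving an
infinite measure, that are not $\beta$-rationally ergodic for any $\beta>1$.
\end{corollary}

\begin{proof}
Take $k_n=n+1$, $L_n=\lceil (n+1)/\log(n+2)\rceil$ and any $m_n\ge2L_n$. Then
$L_n/k_n\to0$, and $\sum_nL_n^{-\beta}<\infty$ for every $\beta>1$.
\end{proof}

\section{Weakly Rationally Ergodic Examples}

We verify \eqref{wre} for unions of levels and then approximate. This scheme comes
from Dai, Garcia, P\u{a}durariu and Silva \cite{DGPS}; see also \cite{BSSSW} and
Danilenko \cite[Lemmas 2.2 and 2.3]{Da}, where it is used along a subsequence of
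times. The lemma below allows the approximation at all times. Symmetric windows
were used for rank-one transformations with bounded cuts in \cite{DGPS} and
\cite[Theorem 3]{AKW}, and the idea of discarding the packed copies is from
\cite{AS}.

\begin{lemma}\label{count}
If $h_n\le t<h_{n+1}$, then $a_t\ge N_n/4$, and every measurable $A\subset F$
satisfies
\[
\frac1{a_t}\sum_{|i|<t}\mu(A\cap T^iF)\le 8\Bigl(\mu(A)+\frac{L_n}{k_n}\Bigr).
\]
\end{lemma}

\begin{proof}
For a set $B$, let $R_B=\sum_{|i|<t}1_B\circ T^i$. Since the window is symmetric,
\begin{equation}\label{sym}
\int_AR_B\,d\mu=\sum_{|i|<t}\mu(A\cap T^iB)=\int_BR_A\,d\mu .
\end{equation}
Let $G$ and $D$ be the parts of $F$ in the spaced and packed copies of $C_n$,
respectively, so that $\mu(D)=1/k_n$. Put $q=\lceil t/H_n\rceil$.

An orbit meets a given level of a tower of height $h$ at most once in any $h$
consecutive times. The set $F$ consists of $N_n$ levels of a tower of height
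$h_n$. The set $G$ consists of $N_n$ levels of a tower of height $H_n$, namely the
spaced copies with their spacers, placed side by side. Our window contains fewer
than $2qH_n=2qL_nh_n$ times, so
\begin{equation}\label{upper}
R_G\le2qN_n,\qquad R_F\le2qL_nN_n .
\end{equation}

For a lower bound, let $x\in F$ and $p=\lceil q/2\rceil$. By \eqref{height},
$p\le k_nm_n$, so $x$ lies in a run of $p$ consecutive copies of $C_n$ in
$C_{n+1}$. This run spans at most $t$ levels. Indeed, if $p=1$ it spans
$h_n\le t$ levels, and if $p\ge2$ it spans at most $pH_n\le(q-1)H_n<t$. Hence
$R_F(x)\ge pN_n\ge qN_n/2$. Since $\int_FR_F\,d\mu=2a_t-1$, we get
\begin{equation}\label{lower}
qN_n\le4a_t ,
\end{equation}
which gives the first assertion. By \eqref{sym} and \eqref{upper},
\begin{align*}
\int_AR_F\,d\mu
&\le\int_AR_G\,d\mu+\int_FR_D\,d\mu\\
&=\int_AR_G\,d\mu+\int_DR_F\,d\mu
\le2qN_n\Bigl(\mu(A)+\frac{L_n}{k_n}\Bigr),
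\end{align*}
and \eqref{lower} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW}]
Put $\sigma_t(A,B)=a_t^{-1}\sum_{i=0}^{t-1}\mu(A\cap T^iB)$. This is additive in
each argument, and $\sigma_t(F,F)=1$. By Lemma \ref{count}, $a_t\to\infty$.

Fix $s$, and let $J$ be the base of $C_s$. For $0\le u,v<h_s$ we have
$\mu(T^uJ\cap T^{i+v}J)=\mu(J\cap T^{i+v-u}J)$. Shifting the index of summation
gives
\[
|\sigma_t(T^uJ,T^vJ)-\sigma_t(J,J)|\le h_s/a_t\to0 .
\]
Summing over the $N_s^2$ pairs of levels contained in $F$, we find that
$\sigma_t(J,J)\to N_s^{-2}=\mu(J)^2$. So \eqref{wre} holds for unions of levels of
$C_s$.

Now let $A,B\subset F$ be measurable and $\epsilon>0$. Choose $A',B'\subset F$,
unions of levels of one column, with $\mu(A\triangle A')<\epsilon$ and
$\mu(B\triangle B')<\epsilon$. For $h_n\le t<h_{n+1}$, Lemma \ref{count} gives
\begin{align*}
|\sigma_t(A,B)-\sigma_t(A',B')|
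&\le\sigma_t(A\triangle A',F)+\sigma_t(F,B\triangle B')\\
&\le16(\epsilon+L_n/k_n).
\end{align*}
Since $L_n/k_n\to0$ and $|\mu(A)\mu(B)-\mu(A')\mu(B')|\le2\epsilon$, it follows
that $\limsup_t|\sigma_t(A,B)-\mu(A)\mu(B)|\le18\epsilon$. As $\epsilon$ is
arbitrary, \eqref{wre} holds.
\end{proof}

\begin{remark}
The same count shows that the condition $\alpha\beta>1$ in Corollary \ref{corAS}
is sharp. In the notation of the lemma, \eqref{sym} and \eqref{upper} give
\[
\int_FR_D^\beta\,d\mu\le(2qL_nN_n)^{\beta-1}\int_DR_F\,d\mu
\le\frac{(2qL_nN_n)^\beta}{k_n}.
\]
Since $S_t1_F\le R_G+R_D$, it follows from \eqref{upper} and \eqref{lower} that
\[
\|S_t1_F\|_{L^\beta(F)}\le8\bigl(1+L_nk_n^{-1/\beta}\bigr)a_t ,
\]
while $\int_FS_t1_F\,d\mu=a_t$. So $T$ is $\beta$-rationally ergodic whenever
$L_n^\beta/k_n$ is bounded. Hence $T\in V_\alpha$ is $\beta$-rationally ergodic
exactly when $\beta\le1/\alpha$. In particular, members of different families
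$V_\alpha$ are never isomorphic.
\end{remark}

\section{Non-Rationally Ergodic Examples}

Rank-one transformations with bounded cuts are rationally ergodic
\cite{DGPS,AKW}. Here the obstruction comes from the packed copies: they are rare
at any one stage, yet almost every point falls in them at infinitely many stages.
The independence of these events, and the use of H\"older's inequality to discard
a small set, both appear in \cite{AS}. Put
\[
g_n=\frac{S_{H_n}1_F}{N_n}.
\]

\begin{lemma}\label{exact}
Under the hypotheses of Theorem \ref{thmN}:
\begin{enumerate}
\item[(a)] $\mu(E\cap\{g_n\ne1\})\to0$ for every set $E$ of finite measure;
\item[(b)] for almost every $x\in X$, $g_n(x)=L_n$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x$ lie in a spaced copy of $C_n$. The points $x,\dots,T^{H_n-1}x$ pass
through the rest of that copy, its spacers, and those levels of the next copy that
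lie below the starting level in $C_n$. They meet each level of $C_n$ exactly once,
so $g_n(x)=1$. For $n\ge s$, the set $C_s$ is a union of levels of $C_n$, and
therefore
\[
\mu(E\cap\{g_n\ne1\})\le\mu(E\setminus C_s)+\mu(C_s)/k_n .
\]
Let $n\to\infty$ and then $s\to\infty$.

(b) Take any $s$ such that $m_n\ge2L_n$ for all $n\ge s$. For such $n$, let $P_n$
be the union of the lowest $m_n-L_n$ packed copies of $C_n$. Each of these is
followed by at least $L_n$ more copies, with no spacers between them. So for
$x\in P_n$ the points $x,\dots,T^{H_n-1}x$ meet each level of $C_n$ exactly $L_n$
times, and $g_n(x)=L_n$.

The set $P_n$ occupies the same fraction
\[
\frac{m_n-L_n}{k_nm_n}\ge\frac1{2k_n}
\]
of every level of $C_n$, whereas $C_s,P_s,\dots,P_{n-1}$ are unions of levels of
$C_n$. Thus, for normalized measure on $C_s$, the events $P_n\cap C_s$, $n\ge s$,
are independent, and their probabilities have infinite sum. By the
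Borel--Cantelli lemma, almost every point of $C_s$ lies in infinitely many $P_n$.
The sets $C_s$ increase to $X$, so (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
Let $c=\mu(E)$ and $f_n=S_{H_n}1_E/N_n$, and write $\|\cdot\|_p$ for the norm of
$L^p(E)$. Each $f_n$ is bounded. If \eqref{fail} is false, there is a constant $K$
such that $\|f_n\|_\beta\le K\|f_n\|_1$ for all large $n$. Hopf's theorem gives
\begin{equation}\label{hopf}
f_n/g_n\to c\quad\text{almost everywhere.}
\end{equation}
Together with Lemma \ref{exact}(a), this shows that
$\epsilon_n=\mu(E\cap\{f_n>2c\})$ tends to $0$. By H\"older's inequality, for
large $n$,
\[
\|f_n\|_\beta\le K\|f_n\|_1\le2Kc^2+K\epsilon_n^{1-1/\beta}\|f_n\|_\beta .
\]
Eventually $K\epsilon_n^{1-1/\beta}\le1/2$, so $\sup_n\|f_n\|_\beta<\infty$.
Consequently
\[
\int_E\sum_n\Bigl(\frac{f_n}{L_n}\Bigr)^{\beta}d\mu
=\sum_n\frac{\|f_n\|_\beta^\beta}{L_n^\beta}<\infty ,
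\]
and $f_n/L_n\to0$ almost everywhere on $E$. By \eqref{hopf}, also $g_n/L_n\to0$
almost everywhere on $E$. Since $\mu(E)>0$, this contradicts
Lemma \ref{exact}(b).
\end{proof}

\end{document}
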